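\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2.}}

\title{Power-law fluctuations for the Green function\\ of the two-dimensional Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
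We study the random corrections to the exponential decay of the Green function $G$ of the Anderson model on $\Z^2$, at an energy inside the spectrum where fractional moment localization holds. The logarithm of the weight of $G(0,\cdot)$ outside a disc of radius $n$ is proved to fluctuate by at least $n^{\beta}$, for every $\beta<1/8$. The same holds for eigenfunctions, for half-planes of almost every orientation, and for $\log|G(0,x)|$ along the corresponding optimal directions. In every direction, $\log|G(0,x)|$ fluctuates by at least a constant times $\sqrt{\log|x|}$.
\end{abstract}

\section{Introduction}

We consider a quantum particle on the square lattice, localized by a random potential. Its Hamiltonian is the self-adjoint operator
\[
(H\psi)(x)=\sum_{y\sim x}\psi(y)+V_x\psi(x),\qquad \psi\in\ell^2(\Z^2),
\]
where the $V_x$ are independent and identically distributed. We write $\P$ and $\E$ for probability and expectation, and we fix an energy $E$ subject to the following conditions.

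\begin{hypothesis}\label{hyp}
The law of $V_0$ has a bounded density $\rho$, which is continuous and positive on an open interval $\cO=(a_-,a_+)$, possibly unbounded, and zero elsewhere. Moreover $\E|V_0|^\kappa<\infty$ for some $\kappa>0$. The energy belongs to $(a_--4,a_++4)$, the interior of the spectrum, and for some $s\in(0,1)$ and $C,c_0>0$,
\begin{equation}\label{FM}
\sup_{\eps>0}\E\bigl|\langle\delta_x,(H-E-i\eps)^{-1}\delta_y\rangle\bigr|^s\le Ce^{-c_0|x-y|},\qquad x,y\in\Z^2 .
\end{equation}
\end{hypothesis}

The Green function $G(x,y)=\langle\delta_x,(H-E)^{-1}\delta_y\rangle$ is then almost surely well defined. For a nonempty $S\subset\Z^2$, let $G(x,S)\in\ell^2(S)$ be the restriction of $G(x,\cdot)$ to $S$, and set
\[
X(S)=\log\|G(0,S)\| .
\]
Thus $X(\{x\})=\log|G(0,x)|$. In general, $2X(S)$ models the logarithm of the conductance between a point contact at the origin and an electrode $S$.

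Since Anderson's paper \cite{An}, most of the mathematical work on this model has been about the decay itself; see \cite{FS}, \cite{AM} and the book \cite{AW}. Physicists have also made precise predictions for the corrections to it. Following \cite{NSS} and \cite{MK}, they describe tunnelling over a distance $n$ as a directed polymer with signed weights, and they expect $X(S)$ to fluctuate like $n^{1/3}$. There is extensive numerical evidence for this, for conductances \cite{SOP}, wave packets \cite{MGL}, and eigenfunctions and Green functions \cite{IGGLM}.

The closest rigorous results that we know are due to Binder, Goldstein and Voda. In \cite{BGV1} they bound from below the variance of the logarithm of the Green function on a strip. The bound degenerates quickly with the width and says nothing in the plane. In \cite{BGV2} they obtain a good bound for determinants, but $G$ is a ratio of two determinants whose fluctuations largely cancel. To our knowledge, it was not known at any energy inside the spectrum that the fluctuations of $\log|G(0,x)|$ are unbounded on $\Z^2$.

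We prove that they are, and that they grow like a power. We measure them with the concentration function
\[
\cL(X)=\sup_{a\in\R}\P(|X-a|\le1),
\]
and we write $\cD_n=\{x\in\Z^2:|x|_2\ge n\}$.

\begin{theorem}\label{T:disc}
Assume Hypothesis \ref{hyp}. For every $\eps>0$ there is $C_\eps$ such that
\[
\cL(X(\cD_n))\le C_\eps n^{-1/8+\eps},\qquad n\ge2 .
\]
Consequently, for every $\eps>0$ and every deterministic sequence $a_n$,
\[
\lim_{n\to\infty}\P\bigl(|X(\cD_n)-a_n|\ge n^{1/8-\eps}\bigr)=1,
\]
and $\operatorname{Var}X(\cD_n)\ge n^{1/4-\eps}$ for large $n$.
\end{theorem}

\begin{theorem}\label{T:point}
Assume Hypothesis \ref{hyp}.
\begin{itemize}
\item[(i)] There is $C$ such that $\cL(X(S))\le C/\sqrt{\log n}$ for every nonempty $S$ at distance at least $n\ge2$ from the origin. In particular $\operatorname{Var}\log|G(0,x)|\ge c\log|x|$ for all large $|x|$.
\item[(ii)] For almost every unit vector $e$ there is $u\in\R^2$, with $u\cdot e=1$, having the following property. For $\eps>0$, real $n\ge2$, and every $S\subset\{x:x\cdot e\ge n\}$ containing a point within distance $\sqrt n$ of $nu$,
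\[
\cL(X(S))\le C_{e,\eps}\,n^{-1/8+\eps}.
\]
\end{itemize}
\end{theorem}

Item (ii) covers both the whole half-plane and single points in the direction $u$. The next statement concerns eigenfunctions, sampled according to their weight at the origin.

\begin{corollary}\label{C:eig}
Suppose that Hypothesis \ref{hyp} holds at every energy in a bounded interval $J$. Let $(\psi_j)$ be orthonormal eigenfunctions of $H$ with eigenvalues $E_j\in J$. For every $\eps>0$ and all measurable functions $a_n:J\to\R$,
\[
\lim_{n\to\infty}\E\sum_j|\psi_j(0)|^2\,\one\Bigl\{\bigl|\log\|\psi_j\one_{\cD_n}\|-a_n(E_j)\bigr|\le n^{1/8-\eps}\Bigr\}=0 .
\]
\end{corollary}

The outline of the proof comes from first-passage percolation. Following Wehr and Aizenman \cite{WA}, Newman and Piza \cite{NP} correlate the passage time with the disorder in a tube containing the geodesic. They obtain a variance of order at least $\log n$ in all directions, and at least $n^{1/4-o(1)}$ in directions of curvature. Stronger forms of the logarithmic bound are in \cite{PP}, \cite{Ch} and \cite{El}; the last paper proves the analogue of Theorem \ref{T:point}(i). A minimum over many tubes is treated, by another method, in \cite{DHO}.

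All these arguments use that the passage time is monotone in the weights. Inside the spectrum $G$ changes sign, there is no geodesic, and $|G|$ has zeros and poles as a function of each $V_y$. Our main point is that a form of monotonicity survives. On average, $X(S)$ increases when $V_y$ is moved towards the value that makes $E$ an eigenvalue, whatever the rest of the potential. Conservation of current then takes the place of the geodesic.

Section \ref{S:prelim} collects basic properties of $G$. Section \ref{S:strategy} discusses the hypothesis and reduces the power-law bounds to two statements. The first, a shape theorem, is proved in Section \ref{S:metric}. Section \ref{S:res} studies the interaction between $G$ and a resonant site, and Section \ref{S:perc} shows that enough current passes near such sites. The second statement and Theorem \ref{T:point}(i) are proved in Section \ref{S:final}.

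\section{Preliminaries; the Green function; resonances}\label{S:prelim}

We replace $V$ by $V-E$, so that $E=0$ and $\cO$ meets $(-4,4)$. We write $|x|$ for the sup norm, $B_r(y)$ for its lattice balls, $B_r=B_r(0)$ and $A_R=B_{2R}\setminus B_R$. The set $N_y$ consists of $y$ and its four neighbours. Constants $c,C>0$ may change from line to line. Events indexed by $n$ hold \emph{with overwhelming probability} (w.o.p.) if their complements have probability $O(n^{-A})$ for every $A$.

Call a potential \emph{admissible} if $H$ is injective and every $\delta_x$ is in its range. By \eqref{FM}, $\E\|(H-i\eps)^{-1}\delta_x\|^s$ is bounded as $\eps\downarrow0$. The spectral theorem and monotone convergence show that $V$ is almost surely admissible, with $(H-i\eps)^{-1}\delta_x\to G(x,\cdot)$ in $\ell^2$. The kernel $G$ is real and symmetric, and $\E|G(x,y)|^s\le Ce^{-c_0|x-y|}$. We put
\[
T(x,y)=-\log|G(x,y)| .
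\]

We use two identities. First, if $1+tG(y,y)\neq0$, then $V+t\delta_y$ is admissible, with Green function
\begin{equation}\label{rank1}
G_t(u,v)=G(u,v)-\frac{t\,G(u,y)G(y,v)}{1+tG(y,y)} .
\end{equation}
Second, let $V,V'$ be admissible potentials that agree on a finite set $B\ni u$. Summation by parts over $B$ gives
\begin{equation}\label{green}
G'(u,v)-\one_{\{v\in B\}}G(u,v)=\sum_{y\in B,\ z\notin B,\ y\sim z}\bigl[G(u,z)G'(y,v)-G(u,y)G'(z,v)\bigr].
\end{equation}
For $V'=V$ and $v\notin B$, this is the conservation of current.

\begin{lemma}\label{L:tails}
For $t\ge1$ and all $u,v,y$:
\begin{itemize}
\item[(i)] $\P(|G(u,y)G(y,v)|>t|G(u,v)|)\le C/t$;
\item[(ii)] $\P(|G(u,v)|\le1/t)\le Ct^{-c}$ if $u=v$ or $u\sim v$;
\item[(iii)] $\|T(u,v)\|_{L^p}\le C_p(1+|u-v|)$ for every $p\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{rank1}, $G(u,v)$ is a linear fractional function of $V_y$ with derivative $-G(u,y)G(y,v)$. The event in (i) therefore forces $V_y$ to lie within $2/t$ of its zero or its pole. This proves (i).

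Next, $V_uG(u,u)+\sum_{z\sim u}G(u,z)=1$. If $|G(u,u)|\le1/t$, then either $|V_u|\ge t/5$, or $G(u,z)^2\ge(t/25)|G(u,u)|$ for some $z\sim u$. With (i), this gives (ii) for $u=v$.

These two arguments apply, with the same constants, to any restriction $H_\Lambda$ that is almost surely admissible. In particular $G_\Lambda(w,w)\ne0$, so $H_{\Lambda\setminus\{w\}}$ is admissible too, with
\[
G_{\Lambda\setminus\{w\}}(u,v)=G_\Lambda(u,v)-\frac{G_\Lambda(u,w)G_\Lambda(w,v)}{G_\Lambda(w,w)} .
\]
Thus removing a site multiplies $|G(u,v)|$ by at most $1+t^2$, outside an event of probability $Ct^{-c}$. If $u\sim v$ and we remove the six sites adjacent to this edge, what remains is $|V_uV_v-1|^{-1}$. This is at least $(1+t^2)^{-1}$ outside an event of probability $Ct^{-\kappa}$, and (ii) follows.

For (iii), bound the positive part of $T(u,v)$ by applying (i) and (ii) along a shortest lattice path, and bound the negative part by \eqref{FM}.
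\end{proof}

The \emph{resonant value} at $y$ is
\[
\zeta_y=V_y-\frac1{G(y,y)} .
\]
By \eqref{rank1} it does not depend on $V_y$, and it is the pole of $G$ as a function of $V_y$.

\begin{lemma}\label{L:local}
Let $V'$ be obtained from $V$ by resampling outside $B_\ell(y)$, and let $u,v\in B_{\ell/2}(y)$. For every $p\ge1$,
\[
\E|T(u,v)-T'(u,v)|\le C_p\,\ell\Bigl(\frac{1+|u-v|}{\ell}\Bigr)^p,\qquad
\E\min(1,|\zeta_u-\zeta_u'|)\le C_p\ell^{-p}.
\]
\end{lemma}

\begin{proof}
By \eqref{green}, \eqref{FM} and the Cauchy--Schwarz inequality, $\E|G(u,v)-G'(u,v)|^{s/2}\le C\ell e^{-c_0\ell/2}$. Hence, for a small $c$, the difference is at most $e^{-3c\ell}$ outside an event of probability $Ce^{-c\ell}$. By Lemma \ref{L:tails}(iii), $|G(u,v)|\ge e^{-c\ell}$ outside an event of probability $C_p((1+|u-v|)/\ell)^{2p}$. When both bounds hold and $\ell$ is large, $T(u,v)$ and $1/G(u,v)$ change by at most $Ce^{-c\ell}$. On the remaining event, use Cauchy--Schwarz and Lemma \ref{L:tails}(iii).
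\end{proof}

The next lemma is a form of the positivity of the density of states, which goes back to Wegner \cite{We}. It is the only place where we use that $E$ lies inside the spectrum.

\begin{lemma}\label{L:dos}
We have $\P(\zeta_0\in\cO)>0$.
\end{lemma}

\begin{proof}
Suppose not. Take $b_-<b_+$ in $\cO\cap(-4,4)$ and a large square $B$. There are potentials $V^\pm$ that agree outside $B$, with $V^-<b_-$ and $V^+>b_+$ on $B$, and with the following property. When we pass from $V^-$ to $V^+$ one site at a time, all the intermediate potentials take values in $\cO$, are admissible, and have $\zeta_y\notin\cO$ for all $y$. Indeed, for random potentials this property holds almost surely.

Perform each of these changes continuously. No pole is met, so by \eqref{rank1} the symmetric matrix $G_B=(G(u,v))_{u,v\in B}$ varies continuously with constant rank. Its numbers $n_\pm(G_B)$ of positive and negative eigenvalues are therefore constant.

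Let $B^\circ=\{y:N_y\subset B\}$, with adjacency matrix $\mathsf A$. If $\psi$ is supported in $B^\circ$, then $H\psi$ is supported in $B$ and $\langle H\psi,G_BH\psi\rangle=\langle\psi,H\psi\rangle$. Using $V^-$ and $V^+$ in turn, we get
\[
|B|\ge n_-(G_B)+n_+(G_B)\ge n_-(\mathsf A+b_-)+n_+(\mathsf A+b_+).
\]
For large $B$ the right side exceeds $|B|$, since a positive fraction of the eigenvalues of $\mathsf A$ lies in $(-b_+,-b_-)$. This is a contradiction.
\end{proof}

We fix a point $\zeta_*\in\cO$ in the support of the law of $\zeta_0$, and $\eta\in(0,1/2)$ with $[\zeta_*-5\eta,\zeta_*+5\eta]\subset\cO$. For $j=1,3$, let $F_j:\R\to[0,1]$ be a Lipschitz function equal to $1$ when $|\zeta-\zeta_*|\le j\eta$ and to $0$ when $|\zeta-\zeta_*|\ge(j+1)\eta$.

\section{Comments on the hypothesis; reduction of the main results}\label{S:strategy}

Hypothesis \ref{hyp} allows uniform, Gaussian and Cauchy potentials. The bound \eqref{FM} holds at all energies when the disorder is large \cite{AM}, and in the other standard localization regimes \cite{AW}. We need no other condition on the strength of the disorder. For the uniform law, pure point spectrum at every disorder is the subject of the recent preprint \cite{OA}, which we do not use.

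We do not reach the predicted exponent $1/3$. For a single target point, we obtain a power only in the directions of Theorem \ref{T:point}(ii). As in \cite{NP}, the restriction comes from our lack of information on the curvature of the norm $\gamma$ below. In Theorem \ref{T:disc} the disc supplies the curvature.

\begin{proposition}\label{P:shape}
There is a deterministic norm $\gamma$ on $\R^2$ such that, for all $\eps>0$ and $p\ge1$,
\[
\|T(0,x)-\gamma(x)\|_{L^p}\le C_{p,\eps}(1+|x|)^{1/2+\eps}.
\]
\end{proposition}

The share of the current from $0$ to $S$ that passes near $y$ is measured by
\[
p_y(S)=\max_{u,v\in N_y}\frac{|G(0,u)|\,\|G(v,S)\|}{\|G(0,S)\|}.
\]
Our main lemma says that confining this current to thin tubes forces fluctuations.

\begin{lemma}\label{L:main}
Fix $k_*\ge1$. For large even $R$, let $S_1,\dots,S_M$, with $M\le R$, be nonempty deterministic sets disjoint from $B_{2R}$. Let $\cT_1,\dots,\cT_M$ be deterministic sets of at most $\tau\ge1$ sites each. Write $j\approx i$ if $j=i$ or if $\cT_j$ comes within distance $\sqrt R$ of $\cT_i\cap A_R$. Assume that:
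\begin{itemize}
\item[(a)] w.o.p., $p_y(S_i)\le e^{-\sqrt R}$ for all $i$ and all $y\in B_{3R}\setminus\cT_i$;
\item[(b)] for each $i$ there are at most $k_*$ indices $j\approx i$.
\end{itemize}
Then, for every $\eps>0$,
\[
\cL\bigl(\max_iX(S_i)\bigr)\le CR^{\eps-1}\sqrt\tau ,
\]
where $C$ depends on the sets only through $k_*$ and the constants in (a).
\end{lemma}

\begin{proof}[Proof of Theorems \ref{T:disc} and \ref{T:point}(ii)]
\step{1}{the tubes} Fix a small $\eps>0$, and let $R$ be an even integer with $n/8\le R\le n/8+2$. By Proposition \ref{P:shape} and a union bound, w.o.p.
\[
|T(x,y)-\gamma(y-x)|\le(n+|x-y|)^{1/2+\eps}\qquad\text{for all }x\in B_n,\ y\in\Z^2 .
\]
Let $d_\gamma$ be the distance defined by $\gamma$. Summing over $y\in S$, we see that on this event
\begin{equation}\label{setshape}
\bigl|\log\|G(x,S)\|+d_\gamma(x,S)\bigr|\le Cn^{1/2+\eps}
\end{equation}
for all $x\in B_n$ and all $S$ with $d_\gamma(0,S)=O(n)$. Hence condition (a) holds with the tubes
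\[
\cT(S)=\{y\in B_{3R}:\gamma(y)+d_\gamma(y,S)\le d_\gamma(0,S)+n^{1/2+2\eps}\}.
\]

\step{2}{the disc} Let $\gamma_0=\min_{|x|_2=1}\gamma(x)$ and $S'=\{x\in\cD_n:\gamma(x)\le\gamma_0n+n^{1/2+2\eps}\}$. Divide the plane into equal sectors with opening of order $n^{-1/4+\eps}$, and let $S_1,\dots,S_M$ be their nonempty intersections with $S'$. By \eqref{setshape}, w.o.p. $\|G(0,\cD_n\setminus S')\|\le\|G(0,S')\|$, and so
\begin{equation}\label{maxapprox}
0\le X(\cD_n)-\max_iX(S_i)\le\log n .
\end{equation}
If $y\in\cT(S_i)$, then for some $x\in S_i$,
\[
\gamma_0(|y|_2+|x-y|_2)\le\gamma(y)+\gamma(x-y)\le\gamma_0|x|_2+2n^{1/2+2\eps}.
\]
Thus $y$ is within $Cn^{3/4+\eps}$ of the segment $[0,x]$, and therefore within $Cn^{3/4+\eps}$ of the ray bisecting the sector. This gives (b) with $k_*\le C$, and $\tau\le Cn^{7/4+\eps}$. Lemma \ref{L:main} and \eqref{maxapprox} yield $\cL(X(\cD_n))\le Cn^{-1/8+2\eps}\log n$. The other assertions of Theorem \ref{T:disc} follow from $\P(|X-a|\le t)\le(t+1)\cL(X)$.

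\step{3}{half-planes and points} By Alexandrov's theorem, the dual norm $\gamma^*$ is twice differentiable at almost every unit vector $e$. Put $\theta=e/\gamma^*(e)$, $w=\nabla\gamma^*(e)$ and $u=w/\gamma^*(e)$. Then $\gamma(w)=\theta\cdot w=1$, and for all $\xi,y\in\R^2$,
\[
(\theta+\xi)\cdot y\le\gamma(y)\gamma^*(\theta+\xi)\le\gamma(y)(1+w\cdot\xi+C|\xi|_2^2).
\]
Optimizing over $\xi$ gives
\[
|y-\gamma(y)w|_2^2\le C\gamma(y)(\gamma(y)-\theta\cdot y).
\]
For $S$ as in the statement, $d_\gamma(y,S)\ge n/\gamma^*(e)-\theta\cdot y$ and $d_\gamma(0,S)\le n/\gamma^*(e)+C\sqrt n$. So every $y\in\cT(S)$ satisfies $\gamma(y)-\theta\cdot y\le Cn^{1/2+2\eps}$, and lies within $Cn^{3/4+\eps}$ of the line $\R w$. Apply Lemma \ref{L:main} with $M=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:eig}]
Here we restore the dependence on the energy. Almost surely, $V-E$ is admissible for almost every $E\in J$; fix such a $V$. Let $\mu_v$ be the spectral measure of $\delta_0$ when $V_0$ is replaced by $v$. Spectral averaging \cite{SW} states that $\int\mu_v\,dv$ is Lebesgue measure. In particular, for almost every $v$, the measure $\mu_v$ does not charge the exceptional energies.

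An eigenfunction $\psi$ of the modified operator solves $(H-E)\psi=(V_0-v)\psi(0)\delta_0$. At a nonexceptional energy it is therefore a multiple of $G(0,\cdot\,;E)$. Integrating against $\rho(v)\,dv$ and then over $V$, we bound the expectation in the corollary by
\[
\|\rho\|_\infty\int_J\P\bigl(|X_E(\cD_n)-X_E(\Z^2)-a_n(E)|\le n^{1/8-\eps}\bigr)\,dE .
\]
Since $X_E(\Z^2)$ is finite and does not depend on $n$, Theorem \ref{T:disc} and dominated convergence finish the proof.
\end{proof}

\section{The Green function as an approximate metric}\label{S:metric}

In this section we prove Proposition \ref{P:shape}, by comparing $T$ with a first-passage model of finite range. Deducing a rate of convergence from concentration is a classical idea of Alexander \cite{Al}. The splitting of paths in Step 3 is due to Burago \cite{Bu}; see also Tessera \cite{Te}.

\begin{proof}[Proof of Proposition \ref{P:shape}]
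Put $\mu(x)=\E T(0,x)$. Fix a small $\eps>0$, let $n=|x|$ be large, and set $L=n^\eps$. Let $m$ be an integer in $[n^{1/3},n^{1/2}+1]$, and put $\ell=\lceil Lm\rceil$ and $K=L^2n/m$. Tile $\Z^2$ by squares of side $\ell$. A \emph{chain} is a sequence $0=y_0,\dots,y_k=x$ in $B_{n^2}$ with $k\le K$, with $|y_{i+1}-y_i|\le m$, and with at most $L^3$ terms in each square.

\step{1}{chains} By Lemma \ref{L:tails} and \eqref{FM}, w.o.p. all $u,v,y\in B_{n^2}$ satisfy
\begin{equation}\label{metric}
T(u,v)\le T(u,y)+T(y,v)+L,\qquad c|u-v|-L\le T(u,v)\le L(1+|u-v|).
\end{equation}
On this event, every chain has $T(0,x)\le\sum_iT(y_i,y_{i+1})+LK$. We claim that some chain has
\begin{equation}\label{goodchain}
\sum_iT(y_i,y_{i+1})\le T(0,x)+4LK .
\end{equation}

If $|x-y_i|\le m$, put $y_{i+1}=x$ and stop. Otherwise apply \eqref{green} with $V'=V$ and $B=B_{m-1}(y_i)$. It gives adjacent sites $y',y''$, one in $B$ and one outside, with
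\[
T(y_i,y')+T(y'',x)\le T(y_i,x)+\log(16m).
\]
Put $y_{i+1}=y'$. By \eqref{metric},
\[
T(y_i,y_{i+1})+T(y_{i+1},x)\le T(y_i,x)+4L .
\]
Since $|y_{i+1}-y_i|\ge m-1$, such a step lowers $T(\cdot,x)$ by at least $cm/2$. The procedure thus stops after $k\le CLn/m$ steps and stays in $B_{CLn}$. For $i<j<k$,
\[
(j-i)cm/2\le T(y_i,x)-T(y_j,x)\le L(2+|y_i-y_j|),
\]
so each square contains at most $CL^2$ terms. We have built a chain satisfying \eqref{goodchain}.

\step{2}{concentration} Consider the statement
\[
(\mathrm C_\chi):\qquad\|T(0,x)-\mu(x)\|_{L^p}\le C_{p,\eps}(1+|x|)^{\chi+\eps}\quad\text{for all }x,\ p,\ \eps .
\]
Lemma \ref{L:tails} gives $(\mathrm C_1)$. Assume $(\mathrm C_\chi)$ with $\chi\in[1/2,1]$, and choose $m=\lceil n^{1/(1+2\chi)}\rceil$. For $|u-v|\le m$, let $\widehat T(u,v)$ be the conditional expectation of $T(u,v)$ given the potential in $B_\ell(u)$, truncated to the interval with endpoints $\mu(v-u)\pm Lm^\chi$. By Lemma \ref{L:local} and $(\mathrm C_\chi)$, w.o.p. $|\widehat T-T|\le1$ for all such pairs in $B_{n^2}$. Let $Z$ be the minimum of $\sum_i\widehat T(y_i,y_{i+1})$ over all chains. By Step 1, w.o.p.
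\[
|T(0,x)-Z|\le5LK .
\]

For a square $b$, let $n_b$ count the terms of a minimizing chain that lie in $b$ or in the eight surrounding squares. Changing the potential in a family of squares raises $Z$ by at most the sum of $2Lm^\chi n_b$ over that family. Moreover
\[
\sum_b(2Lm^\chi n_b)^2\le CL^5m^{2\chi}K=:v .
\]
For a function of independent coordinates with this property, Talagrand's convex distance inequality \cite{Ta} gives $\P(|Z-\operatorname{med}Z|\ge t)\le4e^{-t^2/(4v)}$. Hence, w.o.p.,
\[
|T(0,x)-\operatorname{med}Z|\le L^5\bigl(n/m+m^\chi\sqrt{n/m}\bigr)\le CL^5n^{2\chi/(1+2\chi)} .
\]
Together with Lemma \ref{L:tails}(iii), this proves $(\mathrm C_{2\chi/(1+2\chi)})$. The iterates of $\chi\mapsto2\chi/(1+2\chi)$, started at $1$, decrease to $1/2$. So $(\mathrm C_{1/2})$ holds.

\step{3}{the mean} The function $\mu$ is even. By Lemma \ref{L:tails} and \eqref{FM},
\[
\mu(x+y)\le\mu(x)+\mu(y)+C,\qquad c|x|-C\le\mu(x)\le C(1+|x|).
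\]
Therefore $\gamma(x)=\lim_k\mu(kx)/k$ exists, extends to a norm, and satisfies $\gamma\le\mu+C$.

Apply Step 1 to the point $2x$, with $n=|2x|$ and $m=\lceil\sqrt n\rceil$. By $(\mathrm C_{1/2})$ we may pick a realization on which, in addition, $|T(u,v)-\mu(v-u)|\le L^2\sqrt n$ for all $u,v\in B_{CLn}$. Then \eqref{metric} and \eqref{goodchain} give, for all $i\le j$,
\begin{equation}\label{three}
\mu(y_i)+\mu(y_j-y_i)+\mu(2x-y_j)\le\mu(2x)+CL^3\sqrt n .
\end{equation}
By the Hobby--Rice theorem \cite{HR}, a polygonal path in $\R^2$ can be cut into at most three arcs whose displacements have a vanishing signed sum. For the path through the $y_i$, this splits the arcs into two groups, each with total displacement $x$. Moving the two cuts to nearby terms $y_i,y_j$ changes the displacements by $O(m)$. Approximate subadditivity and \eqref{three} now give
\[
2\mu(x)\le\mu(2x)+C|x|^{1/2+3\eps}.
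\]
Iterating this inequality yields $\mu(x)\le\gamma(x)+C|x|^{1/2+3\eps}$. With $(\mathrm C_{1/2})$, the proof is complete.
\end{proof}

\section{Interaction between $G$ and a resonant site}\label{S:res}

We now construct centered random variables $\varphi_y$ that are weakly dependent and positively correlated with every $X(S)$. They replace the edge weights of first-passage percolation.

\subsection{The resonance variables}

Fix $\alpha\in[3/4,1)$; constants may depend on it. Let $W\ge0$ be smooth on $(0,\infty)$, with $W(b)=b^\alpha$ for $b\le\eta/2$ and $W(b)=0$ for $b\ge\eta$. Let $\omega_b(v)=\pi^{-1}(b^2-v^2)^{-1/2}\one_{\{|v|<b\}}$ be the arcsine density, and set
\[
\nu(v)=\int_0^\infty W'(b)\omega_b(v)\,db=\frac1\pi\int_0^\infty\frac{W'(\sqrt{v^2+t^2})}{\sqrt{v^2+t^2}}\,dt .
\]
This function is supported in $[-\eta,\eta]$ and satisfies
\begin{equation}\label{nu}
\int\nu=0,\qquad|\nu(v)|\le C|v|^{\alpha-1},\qquad|\nu'(v)|\le C|v|^{\alpha-2}.
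\end{equation}
Its logarithmic potential attains its minimum over the whole complex plane at $0$.

\begin{lemma}\label{L:potential}
For all $\delta\in\mathbb C$, $\ \int\log|1-\delta/v|\,\nu(v)\,dv\ge c\min(|\delta|,1)^\alpha$.
\end{lemma}

\begin{proof}
We have $\int\log|1-\delta/v|\,\omega_b(v)\,dv=g(\delta/b)$, where $g(z)=\log|z+\sqrt{z^2-1}|\ge0$ is the Green function of the complement of $[-1,1]$. Its level sets are ellipses centered at $0$, so $g$ is nondecreasing along rays from $0$. Also $2|z|-1\le e^{g(z)}\le2|z|+1$. After an integration by parts, the integral in the lemma equals
\[
\int_0^\infty W(b)\bigl(-\partial_b\,g(\delta/b)\bigr)\,db ,
\]
whose integrand is nonnegative. Put $b_0=\min(|\delta|,\eta)$. On $[b_0/16,b_0/2]$ we have $W\ge(b_0/16)^\alpha$, and $g(\delta/b)$ decreases by at least $\log6$.
\end{proof}

Define
\[
\varphi_y=F_3(\zeta_y)\,\frac{\nu(V_y-\zeta_y)}{\rho(V_y)} .
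\]
The numerator vanishes unless $|V_y-\zeta_*|\le5\eta$, and there $\rho$ is bounded below. Since $\zeta_y$ does not depend on $V_y$, the variable $\varphi_y$ has mean zero given the potential off $y$.

\begin{proposition}\label{P:orth}
Let $2\le p<1/(1-\alpha)$. For finitely supported deterministic weights $w_y$,
\[
\Bigl\|\sum_yw_y\varphi_y\Bigr\|_{L^p}\le C_p\Bigl(\sum_yw_y^2\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
By \eqref{nu}, $\nu\in L^p$ and $\int|\nu(v+h)-\nu(v)|^p\,dv\le C|h|^\beta$, where $\beta=1-p(1-\alpha)>0$. Resample outside $B_\ell(y)$ and integrate over $V_y$ first. This gives
\[
\E|\varphi_y-\varphi_y'|^p\le C\,\E\min(1,|\zeta_y-\zeta_y'|)^\beta ,
\]
which decays faster than any power of $\ell$ by Lemma \ref{L:local}.

Let $\varphi_y^{(k)}$ be the conditional expectation of $\varphi_y$ given the potential in $B_{2^k}(y)$, with $\varphi_y^{(-1)}=0$. The differences $\varphi_y^{(k)}-\varphi_y^{(k-1)}$ are centered and have $L^p$ norm at most $C8^{-k}$. They are independent as $y$ ranges over a residue class modulo $2^{k+1}+1$. Apply the Marcinkiewicz--Zygmund inequality in each of the $O(4^k)$ classes, and sum over $k$.
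\end{proof}

\subsection{Monotonicity on average}

For $a\in\R$ and $\sigma\ge8$, put $f(t)=\int_{-\infty}^te^{-|t'-a|/\sigma}\,dt'$. Then
\begin{equation}\label{f}
0\le f\le2\sigma,\qquad 0<f'\le1,\qquad f'(t+h)\le e^{|h|/\sigma}f'(t).
\end{equation}
No constant below depends on $a$ or on $S$. We write $X=X(S)$ and
\[
D_y=\frac{|G(0,y)|\,\|G(y,S)\|}{\|G(0,S)\|}\le p_y(S).
\]
For $M_0\ge2$, let $\mathcal R_y$ be the event $\{|\zeta_y-\zeta_*|\le3\eta,\ M_0^{-1}\le|G(y,y)|\le M_0\}$.

\begin{proposition}\label{P:mono}
One can fix $\sigma$ so that, for every $M_0$, there is $c>0$ with
\[
\E\bigl[f(X)\varphi_y\bigm|(V_z)_{z\neq y}\bigr]\ge c\,\E\bigl[f'(X)\one_{\mathcal R_y}\min(D_y,1)\bigm|(V_z)_{z\neq y}\bigr].
\]
\end{proposition}

\begin{proof}
\step{1}{dependence on $V_y$} Fix the potential off $y$ and put $v=V_y-\zeta_y=1/G(y,y)$. By \eqref{rank1}, there are $h,b\in\ell^2(S)$, not depending on $v$, such that
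\[
G(0,S)=h+b/v,\qquad G(0,y)G(y,S)=b/v^2 .
\]
If $b=0$, both sides of the claimed inequality vanish. The case $h=0$ follows by letting $|\delta|\to\infty$ below. Otherwise $\|hv+b\|=\|h\|\,|v-\delta|$ for some $\delta\in\mathbb C$ with $|\delta|=\|b\|/\|h\|$. Hence $X=X_*+\Delta(v)$, where
\[
X_*=\log(\|h\|+\|b\|),\qquad\Delta(v)=\log\frac{|v-\delta|}{|v|(1+|\delta|)} .
\]
Put $I=|\delta|/(1+|\delta|)$.

\step{2}{the left side} Since $\int\nu=0$, Lemma \ref{L:potential} gives $\int\Delta\nu\ge cI^\alpha$. With $\Psi(t)=t^2e^{|t|/8}$, we claim that
\begin{equation}\label{second}
\int\Psi(\Delta)|\nu|\le CI^\alpha .
\end{equation}
If $|\delta|\ge1$, then $|\Delta(v)|\le|\log|v||+\log4$ on the support of $\nu$, and \eqref{second} follows from \eqref{nu}. If $|\delta|<1$, then $\Psi(\Delta)\le C\Psi(\log|1-\delta/v|)+C|\delta|^2$. Substituting $v=|\delta|t$ bounds the contribution of the first term by
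\[
C|\delta|^\alpha\sup_{|z|=1}\int_\R\Psi(\log|1-z/t|)\,|t|^{\alpha-1}\,dt .
\]
The supremum is finite. Indeed, up to logarithmic factors, the integrand is $O(|t|^{\alpha-9/8})$ near $0$, $O(||t|-1|^{-1/8})$ near $\pm1$, and $O(|t|^{\alpha-3})$ at infinity. This proves \eqref{second}.

By \eqref{f}, $|f(X_*+\Delta)-f(X_*)-f'(X_*)\Delta|\le\sigma^{-1}f'(X_*)\Psi(\Delta)$. So, for $\sigma$ large enough, the left side of the proposition equals
\[
F_3(\zeta_y)\int f(X_*+\Delta)\,\nu\ \ge\ cF_3(\zeta_y)f'(X_*)I^\alpha\ \ge\ cF_3(\zeta_y)f'(X_*)I .
\]

\step{3}{the right side} On $\mathcal R_y$ we have $F_3(\zeta_y)=1$ and $M_0^{-1}\le|v|\le M_0$. If $I\le1/(4M_0)$, then $\|h+b/v\|\ge e^{X_*}/2$, so $D_y\le2M_0^2I$. Hence $\min(D_y,1)\le CI$ in all cases.

In the same range of $v$ we have $c\min(1,||v|-|\delta||)\le e^{\Delta(v)}\le C$. The integral of $e^{|\Delta|/\sigma}$ over that range is thus bounded uniformly in $\delta$. By \eqref{f}, the conditional expectation on the right is at most $CF_3(\zeta_y)f'(X_*)I$.
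\end{proof}

\section{Application of current conservation}\label{S:perc}

Proposition \ref{P:mono} only sees sites whose resonant value is close to $\zeta_*$. We must show that the current cannot avoid their neighbourhoods. Given $r,L_0\ge1$ and a compact set $\mathcal K\subset\cO$, call $y$ \emph{good} if
\begin{itemize}
\item[(G1)] $|\zeta_z-\zeta_*|\le2\eta$ for some $z\in B_r(y)$;
\item[(G2)] $|T(u,v)|\le L_0$ for all $u,v\in B_r(y)$, and $V_u\in\mathcal K$ for all $u\in N_y$.
\end{itemize}

\begin{proposition}\label{P:current}
One can fix $r,L_0,\mathcal K$ so that, for every even $R\ge2$, the following holds with probability at least $1-CR^{-3}$. For all nonempty $S$ disjoint from $B_{2R}$,
\[
\sum_{y\in A_R}\one_{\{y\text{ good}\}}\min(p_y(S),1)\ge R/16 .
\]
\end{proposition}

We need an estimate of the type used for greedy lattice animals \cite{CGGK}. Let $\mathcal F_\ell$ be generated by the potential in $B_\ell$.

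\begin{lemma}\label{L:animal}
There is an absolute constant $\ell_0$ with the following property. Let $Y$ be a function of $V$ with values in $[0,1]$, and let $Y_y$ be its translates. Suppose that, for some integer $\ell_1\ge\ell_0$,
\[
\E Y\le\ell_1^{-21},\qquad\E\bigl|Y-\E[Y|\mathcal F_\ell]\bigr|\le\ell^{-21}\quad\text{for all }\ell\ge\ell_1 .
\]
Then, with probability at least $1-CR^{-3}$, every connected set of $R$ sites in $B_{2R}$ contains at most $R/4$ sites with $Y_y=1$.
\end{lemma}

\begin{proof}
Put $\ell_k=2^{k-1}\ell_1$, $Y^{(k)}=\E[Y|\mathcal F_{\ell_k}]$ for $k\ge1$, and $Y^{(0)}=0$. Call $y$ \emph{$k$-marked} if $|Y_y^{(k)}-Y_y^{(k-1)}|\ge2^{-k}$. This event has probability at most $C\ell_k^{-20}$, and every site with $Y_y=1$ is marked for some $k$. Outside an event of probability $CR^{-3}$, no site of $B_{2R}$ is marked at a scale $\ell_k>R^{1/4}$.

Let $\ell_k\le R^{1/4}$, and tile the lattice by squares of side $\ell_k^3$. A connected set of $R$ sites is contained in a connected union of $N=\lceil CR/\ell_k^3\rceil\ge R^{1/4}$ squares. At most $CR^2C^N$ such unions meet $B_{2R}$. The $k$-marks are independent within a residue class modulo $2\ell_k+1$. So, if $\ell_0$ is large, the number $\xi$ of $k$-marks in a given union and a given class satisfies $\E e^\xi\le e^N$.

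By a union bound, $\xi\le C'N$ for all unions and classes, outside an event of probability $CR^3e^{-N}$. Every connected set as in the statement then has at most $C\ell_k^2N\le CR/\ell_k$ sites that are $k$-marked. The sum over $k$ is at most $CR/\ell_1\le R/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:current}]
\step{1}{condition (G1)} Let $Y=\prod_{z\in B_r}(1-F_1(\zeta_z))$, which equals $1$ if (G1) fails at the origin. Choose $\lfloor\sqrt r\rfloor$ sites of $B_r$ at mutual distances greater than $2\sqrt r$. Keep only their factors, and replace each by its conditional expectation given the potential within distance $\sqrt r$. Lemma \ref{L:local} gives, for every $A$,
\[
\E Y\le(1-\E F_1(\zeta_0))^{\lfloor\sqrt r\rfloor}+C_Ar^{-A},
\]
and $\E F_1(\zeta_0)>0$ by the choice of $\zeta_*$. The same lemma gives $\E|Y-\E[Y|\mathcal F_\ell]|\le C_Ar^2\ell^{-A}$ for $\ell\ge2r$. We fix $r$ so large that Lemma \ref{L:animal} applies with $\ell_1=2r$.

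\step{2}{condition (G2)} Now let
\[
Y=\min\Bigl(1,\ \sum_{u,v\in B_r}(|T(u,v)|-L_0+1)_++\sum_{u\in N_0}\one_{\{V_u\notin\mathcal K\}}\Bigr),
\]
which equals $1$ if (G2) fails at the origin. By Lemma \ref{L:local}, the second condition of Lemma \ref{L:animal} holds with an $\ell_1$ that does not depend on $L_0$ or $\mathcal K$. The first condition then holds once $L_0$ and $\mathcal K$ are large enough.

Thus, with probability at least $1-CR^{-3}$, every connected set of $R$ sites in $B_{2R}$ contains at least $R/2$ good sites. We work on this event.

\step{3}{disjoint cuts} Let $d(y)$ be the least number of good sites of $A_R$ on a lattice path from $0$ to $y$. A self-avoiding path to a site with $|y|\ge2R$ contains $R$ consecutive sites of $A_R$, so $d(y)\ge R/2$ for such $y$. For $1\le j\le R/2$, the set $U_j=\{d<j\}$ therefore contains $0$ and lies in $B_{2R}$.

If $y\in U_j$, $z\notin U_j$ and $y\sim z$, then $z$ is a good site of $A_R$ with $d(z)=j$. Apply \eqref{green} with $V'=V$, $B=U_j$ and $u=0$, and take the $\ell^2$ norm over $v\in S$. We obtain
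\[
1\le8\sum_{z\in A_R\text{ good},\ d(z)=j}p_z(S).
\]
The same inequality holds with $\min(p_z(S),1)$ in place of $p_z(S)$. Summing over $j$ completes the proof.
\end{proof}

\section{Proof of Lemma \ref{L:main} and of the logarithmic bound}\label{S:final}

We first describe the argument informally.

\medskip\noindent\textbf{(1)} The quantity $\E f'(X)$ bounds the probability that $X$ is close to $a$.

\medskip\noindent\textbf{(2)} A total current of order $R$ crosses the good sites of a tube. By Proposition \ref{P:mono}, the covariance of $f(X)$ with the sum of the $\varphi_y$ over the tube should thus be at least $cR\,\E f'(X)$.

\medskip\noindent\textbf{(3)} Since $f$ is bounded, Proposition \ref{P:orth} bounds this covariance by $C\sqrt\tau$. Hence $\E f'(X)\le C\sqrt\tau/R$. With several tubes, we use each one only when no distant tube does better.

\medskip
For (2) we must pass from the current at a good site to the influence of a nearby resonant site. This is done in the next proposition, whose proof is postponed to Section \ref{S:transfer}. Let $\cG_y$ be generated by the potential outside $B_r(y)$, and put $\Phi_y=\sum_{z\in B_r(y)}\varphi_z$.

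\begin{proposition}\label{P:transfer}
For every nonempty $S$ and every $y$,
\[
\E\bigl[f'(X(S))\one_{\{y\text{ good}\}}\min(p_y(S),1)\bigm|\cG_y\bigr]\le C\,\E\bigl[f(X(S))\Phi_y\bigm|\cG_y\bigr].
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:point}(i)]
We may assume that $n$ is large. Take $\alpha=3/4$, and let $k_0$ be the largest integer such that $S$ is disjoint from $B_{2^{k_0+1}}$. Then $k_0\ge c\log n$. Put $w_y=2^{-k}$ for $y\in A_{2^k}$, $1\le k\le k_0$, and $w_y=0$ elsewhere. Propositions \ref{P:current}, \ref{P:transfer} and \ref{P:orth} give
\[
\frac{k_0}{16}\,\E f'(X)-C\le C\,\E\Bigl[f(X)\sum_yw_y\Phi_y\Bigr]\le C\Bigl(\sum_yw_y^2\Bigr)^{1/2}\le C\sqrt{k_0}.
\]
Since $f'\ge e^{-1/8}$ on $[a-1,a+1]$, the result follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:main}]
Choose $p\ge2$ with $\eps(p-1)\ge3$, and then $\alpha$ with $p<1/(1-\alpha)$. Write $X_i=X(S_i)$ and
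\[
\vartheta_i=\min\Bigl(1,\bigl(a+2-\max_{j\not\approx i}X_j\bigr)_+\Bigr),\qquad Z=\sum_i\vartheta_if'(X_i),
\]
with $\vartheta_i=1$ if every $j$ satisfies $j\approx i$. If $|\max_iX_i-a|\le1$, a maximizing index has $\vartheta_i=1$, and so $Z\ge e^{-1/8}$. It suffices to bound $\E Z$.

\step{1}{distant tubes do not interact} Let $y\in\cT_i\cap A_R$ and $j\not\approx i$. Then $B_r(y)\subset B_{3R}\setminus\cT_j$. Resample the potential at one site $z\in B_r(y)$. By \eqref{rank1},
\[
\frac{\|G'(0,S_j)-G(0,S_j)\|}{\|G(0,S_j)\|}\le|V_z'-V_z|\,\frac{|G'(z,z)|}{|G(z,z)|}\,p_z(S_j).
\]
By (a), the moment assumption and Lemma \ref{L:tails}, the right side is w.o.p. at most $e^{-\sqrt R/2}$. Resampling the sites of $B_r(y)$ one after another, we get
\[
\|\vartheta_i-\E[\vartheta_i|\cG_y]\|_{L^2}=O(R^{-A})\qquad\text{for every }A .
\]
Multiply the inequality of Proposition \ref{P:transfer} by $\E[\vartheta_i|\cG_y]\ge0$ and take expectations. This yields
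\begin{equation}\label{localineq}
\E\bigl[\vartheta_if'(X_i)\one_{\{y\text{ good}\}}\min(p_y(S_i),1)\bigr]\le C\,\E[\vartheta_if(X_i)\Phi_y]+O(R^{-A}).
\end{equation}

\step{2}{summing over the tubes} Put $\Xi_i=\sum_{y\in\cT_i\cap A_R}\Phi_y$. By (a), w.o.p. the sites outside $\cT_i$ contribute at most $1$ to the sum in Proposition \ref{P:current}. Sum \eqref{localineq} over $y\in\cT_i\cap A_R$ and over $i$. Since $Z\le M\le R$, we obtain
\begin{equation}\label{summed}
R\,\E Z\le C\sum_i\E\bigl[\vartheta_if(X_i)|\Xi_i|\bigr]+C .
\end{equation}
Let $\lambda=R^\eps\sqrt\tau$. Proposition \ref{P:orth} gives
\[
\E\bigl[|\Xi_i|\one_{\{|\Xi_i|>\lambda\}}\bigr]\le C\tau^{p/2}\lambda^{1-p}\le C\sqrt\tau R^{-3}.
\]
So the right side of \eqref{summed} is at most $C\lambda\bigl(1+\E\sum_i\vartheta_if(X_i)\bigr)$.

\step{3}{conclusion} If $X_i\le a+2$, then $f(X_i)\le Cf'(X_i)$. If $\vartheta_i>0$ for some $i$, then every $j$ with $X_j>a+2$ satisfies $j\approx i$, and by (b) there are at most $k_*$ of them. Hence
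\[
\sum_i\vartheta_if(X_i)\le C(Z+k_*),\qquad\text{and so}\qquad R\,\E Z\le C_1\lambda(1+\E Z).
\]
If $C_1\lambda\le R/2$, this gives $\E Z\le2C_1\lambda/R$. Otherwise the bound in the lemma is trivial.
\end{proof}

\subsection{Proof of Proposition \ref{P:transfer}}\label{S:transfer}

Take $M_0=2e^{L_0}$ in the definition of $\mathcal R_z$. We will show that, conditionally on the potential off $N_y$,
\begin{equation}\label{transfer}
\E\bigl[f'(X)\one_{\{y\text{ good}\}}\min(p_y,1)\bigr]\le C\sum_{z\in B_r(y)}\E\bigl[f'(X)\one_{\mathcal R_z}\min(D_z,1)\bigr].
\end{equation}
The proposition follows by conditioning on $\cG_y$ and applying Proposition \ref{P:mono} at each $z$.

We use the Remez inequality in the following form. Let $q\ne0$ be a polynomial of degree at most $5$ in five variables, with coefficients in a real Hilbert space. Let $[q]$ be the largest norm of a coefficient. For every fixed cube $\mathcal C$,
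\begin{equation}\label{remez}
\operatorname{Leb}\{t\in\mathcal C:\|q(t)\|\le\eps[q]\}\le C_{\mathcal C}\,\eps^{1/5}.
\end{equation}
The scalar case is in \cite{BG}. The general case follows by projecting on the largest coefficient.

\step{1}{polynomial coordinates} Fix the potential off $N_y$. Let $\Gamma\subset\mathcal K^{N_y}$ be the set of values on $N_y$ for which the potential is admissible and $y$ is good. We may assume that $\min(p_y,1)$ has a positive supremum on $\Gamma$. Choose a base point in $\Gamma$ where it is at least half of this supremum.

From now on, $G$ and $p_y$ refer to the base point, and a subscript $t$ refers to a displacement $t\in\R^{N_y}$, viewed as a diagonal matrix. Put $\mathsf G=(G(u,v))_{u,v\in N_y}$ and $Q(t)=\det(\mathrm{Id}+t\mathsf G)$. When $Q(t)\ne0$, the displaced potential is admissible, and
\begin{equation}\label{rank5}
G_t(x,x')=G(x,x')-\sum_{u,v\in N_y}G(x,u)\Theta_{uv}G(v,x'),\qquad\Theta=(\mathrm{Id}+t\mathsf G)^{-1}t .
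\end{equation}
Thus $q(t)=Q(t)G_t(0,S)$ is a polynomial of degree at most $5$. Set $Y=\log[q]$.

\step{2}{the left side} If the displaced point lies in $\Gamma$, the resolvent identity gives $(\mathrm{Id}+t\mathsf G)(\mathrm{Id}-t\mathsf G_t)=\mathrm{Id}$. By (G2), both factors have bounded entries, so $c\le|Q(t)|\le C$. Also $\|q(t)\|\le C[q]$. By \eqref{f},
\[
f'(X_t)\le Cf'(Y)\bigl([q]/\|q(t)\|\bigr)^{1/\sigma}.
\]
Since $\sigma\ge8$ and $\rho$ is bounded, \eqref{remez} shows that the left side of \eqref{transfer} is at most $Cf'(Y)\min(p_y,1)$.

\step{3}{the right side} Let $z$ be the site given by (G1) at the base point. By (G2) and \eqref{rank5}, there is a cube $\mathcal C_0=[-t_0,t_0]^{N_y}$, with $t_0$ depending only on $L_0,\mathcal K,\eta$ and $\cO$, on which
\[
\tfrac12\le Q\le2,\qquad\sum_{u,v}|\Theta_{uv}|\le1,\qquad\mathcal R_z\text{ holds},
\]
and the density of the displaced potential is bounded below.

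The polynomial $Q(t)G_t(0,z)$ has constant term $G(0,z)$, and its coefficient of $t_u$ is
\[
G(u,u)G(0,z)-G(0,u)G(u,z).
\]
Since $|G(u,u)|\le e^{L_0}$ and $|G(u,z)|\ge e^{-L_0}$, its largest coefficient is at least $c\max_{u\in N_y}|G(0,u)|$. In the same way, the largest coefficient of $Q(t)G_t(z,S)$ has norm at least $c\max_{v\in N_y}\|G(v,S)\|$. Apply \eqref{remez} to these two polynomials and to $q$. On at least half of $\mathcal C_0$ we obtain
\[
|G_t(0,z)|\,\|G_t(z,S)\|\ge c\,p_y\|G(0,S)\|,\qquad|X_t-Y|\le C .
\]
Moreover, \eqref{rank5} gives $\|G_t(0,S)\|\le(1+p_y)\|G(0,S)\|$ on $\mathcal C_0$. On that half of the cube, the displaced value of $D_z$ is therefore at least $cp_y/(1+p_y)$, and $f'(X_t)\ge cf'(Y)$.

The right side of \eqref{transfer} is thus at least $cf'(Y)\min(p_y,1)$. Together with Step 2, this proves \eqref{transfer}. \hfill$\Box$

\begin{thebibliography}{99}\small
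\bibitem{AM} M. Aizenman and S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, \emph{Comm. Math. Phys.} 157 (1993).
\bibitem{AW} M. Aizenman and S. Warzel, \emph{Random Operators}, Amer. Math. Soc., 2015.
\bibitem{Al} K. S. Alexander, Approximation of subadditive functions and convergence rates in limiting-shape results, \emph{Ann. Probab.} 25 (1997).
\bibitem{An} P. W. Anderson, Absence of diffusion in certain random lattices, \emph{Phys. Rev.} 109 (1958).
\bibitem{BGV1} I. Binder, M. Goldstein and M. Voda, On fluctuations and localization length for the Anderson model on a strip, arXiv:1310.0514.
\bibitem{BGV2} I. Binder, M. Goldstein and M. Voda, On the sum of the non-negative Lyapunov exponents for some cocycles related to the Anderson model, arXiv:1408.0538.
\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, On an extremal problem for polynomials in $n$ variables, \emph{Math. USSR Izv.} 7 (1973).
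\bibitem{Bu} D. Burago, Periodic metrics, \emph{Adv. Soviet Math.} 9 (1992).
\bibitem{Ch} S. Chatterjee, A general method for lower bounds on fluctuations of random variables, arXiv:1706.04290.
\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten, Greedy lattice animals I: upper bounds, \emph{Ann. Appl. Probab.} 3 (1993).
\bibitem{DHO} M. Damron, C. Houdr\'e and A. \"Ozdemir, Fluctuation bounds for first-passage percolation on the square, tube, and torus, arXiv:2204.06592.
\bibitem{El} D. Elboim, Small ball probabilities for the passage time in planar first-passage percolation, arXiv:2406.10971.
\bibitem{FS} J. Fr\"ohlich and T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, \emph{Comm. Math. Phys.} 88 (1983).
\bibitem{HR} C. R. Hobby and J. R. Rice, A moment problem in $L_1$ approximation, \emph{Proc. Amer. Math. Soc.} 16 (1965).
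\bibitem{IGGLM} N. Izem, B. Georgeot, J. Gong, G. Lemari\'e and S. Mu, Kardar--Parisi--Zhang and glassy properties in 2D Anderson localization: eigenstates, Green functions and wave packets, arXiv:2512.12085.
\bibitem{MK} E. Medina and M. Kardar, Quantum interference effects for strongly localized electrons, \emph{Phys. Rev. B} 46 (1992).
\bibitem{MGL} S. Mu, J. Gong and G. Lemari\'e, Kardar--Parisi--Zhang physics in the density fluctuations of localized two-dimensional wave packets, arXiv:2306.08272.
\bibitem{NP} C. M. Newman and M. S. T. Piza, Divergence of shape fluctuations in two dimensions, \emph{Ann. Probab.} 23 (1995).
\bibitem{NSS} V. L. Nguyen, B. Z. Spivak and B. I. Shklovskii, Tunnel hopping in disordered systems, \emph{Sov. Phys. JETP} 62 (1985).
\bibitem{OA} OpenAI, Pure-point spectrum for the two-dimensional Anderson model at every positive disorder, preprint, github.com/openai/math, 2026.
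\bibitem{PP} R. Pemantle and Y. Peres, Planar first-passage percolation times are not tight, in \emph{Probability and Phase Transition}, Kluwer, 1994.
\bibitem{SW} B. Simon and T. Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians, \emph{Comm. Pure Appl. Math.} 39 (1986).
\bibitem{SOP} A. M. Somoza, M. Ortu\~no and J. Prior, Universal distribution functions in two-dimensional localized systems, \emph{Phys. Rev. Lett.} 99 (2007).
\bibitem{Ta} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, \emph{Publ. Math. IH\'ES} 81 (1995).
\bibitem{Te} R. Tessera, Speed of convergence in first passage percolation and geodesicity of the average distance, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018).
\bibitem{We} F. Wegner, Bounds on the density of states in disordered systems, \emph{Z. Phys. B} 44 (1981).
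\bibitem{WA} J. Wehr and M. Aizenman, Fluctuations of extensive functions of quenched random couplings, \emph{J. Stat. Phys.} 60 (1990).
\end{thebibliography}

\end{document}
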